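\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\sL}{\mathscr L}
\newcommand{\sI}{\mathscr I}
\newcommand{\sB}{\mathscr B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vt}{\mathbf t}
\newcommand{\exc}{\mathrm{exc}}

\title[Leading exponents and closed subschemes]
{Leading Exponents, Beta Constants, and Approximation to Closed Subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vojta's inequality for closed subschemes that weakly
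intersect properly, in both the arithmetic and the analytic case. A dimension
count on a finite flag of sections reduces it to the theorems of Schmidt and
Cartan. The proof needs no concavity theorem, no approximation of weights,
no b-divisors, and no resolution of singularities.
\end{abstract}

\maketitle

Throughout, $k$ denotes a number field or $\mathbb C$. We fix a complete
variety $X$ over $k$, a big line sheaf $\sL$ on $X$, and nonempty proper closed
subschemes $Y_1,\dots,Y_q$ of $X$ ($q\ge1$), with ideal sheaves
$\sI_1,\dots,\sI_q$. The variety need not be projective or normal.

The theorem to be proved involves two definitions, which we take from
\cite{V23}. (Results of that paper are cited by their numbers in the arXiv
version of 19 September 2020.)

\begin{definition}\label{beta}
The \textbf{beta constant} of $Y_i$ is
\[
 \beta(\sL,Y_i)=\liminf_{N\to\infty}
 \frac{\sum_{m\ge1}h^0(X,\sL^N\otimes\sI_i^m)}{N\,h^0(X,\sL^N)}\;.
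\]
\end{definition}

\begin{definition}\label{proper}
Ideals $I_1,\dots,I_p$ of a noetherian local ring \textbf{intersect properly}
if some regular sequence in the ring can be cut into $p$ nonempty blocks so
that each $I_i$ is generated by monomials in the elements of the $i$th block.
The subschemes $Y_1,\dots,Y_q$ \textbf{weakly intersect properly} if, at each
point $P$ lying on two or more of them, the ideals $(\sI_i)_P$ with $P\in Y_i$
intersect properly in $\mathscr O_{X,P}$.
\end{definition}

\begin{theorem}[{\cite[Thm.~0.9]{V23}}]\label{main}
Suppose that $Y_1,\dots,Y_q$ weakly intersect properly, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] \textup{\textbf{(Arithmetic part)}} If $k$ is a number field, $S$ is
a finite set of its places, and $C\in\mathbb R$, then there is a Zariski-closed
$Z\subsetneq X$ such that every $x\in X(k)\setminus Z$ satisfies
\begin{equation}\label{main-a}
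 \sum_{i=1}^q\beta(\sL,Y_i)\,m_S(Y_i,x)\le(1+\epsilon)h_{\sL}(x)+C\;.
\end{equation}
\item[(b)] \textup{\textbf{(Analytic part)}} If $k=\mathbb C$, then there is a
Zariski-closed $Z\subsetneq X$ such that every holomorphic curve
$f\colon\mathbb C\to X$ with $f(\mathbb C)\not\subseteq Z$ satisfies
\begin{equation}\label{main-b}
 \sum_{i=1}^q\beta(\sL,Y_i)\,m_f(Y_i,r)\le_{\exc}(1+\epsilon)T_{f,\sL}(r)\;.
\end{equation}
\end{enumerate}
\end{theorem}

Here $\le_{\exc}$ allows an exceptional set of radii of finite Lebesgue
measure. Holomorphic curves are understood to be nonconstant. (For constant
$f$, both sides of \eqref{main-b} are bounded and are defined only up to
$O(1)$, so there is nothing to assert.)

For Cartier divisors this theorem is due to Ru and Vojta \cite{RV}, who built
on work of Autissier \cite{A}. Ru and Wang \cite{RW} treated subschemes whose
ideals are generated by the blocks themselves, and Vojta obtained the form
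above.

These three proofs have the same core. To each real weight vector $\vt$ they
attach a filtration of $H^0(X,\sL^N)$ indexed by real numbers. Using
Autissier's lemma on intersections of monomial ideals, and bases adapted to two
filtrations at once, they show that the mean $F(\vt)$ of this filtration is
concave in $\vt$. Since only finitely many bases can be used in the Subspace
Theorem, they then round $\vt$ to a finite grid and estimate the resulting
loss. In \cite{V23} the outcome is expressed as an inequality of
$\mathbb R$-Cartier b-divisors, checked on a nonsingular model, and passed
through the theory of birational Nevanlinna constants. Ru and Wang work
directly with Weil functions, as we shall. For surfaces there is another
derivation, also based on two filtrations, by Huang, Levin, and Xiao
\cite{HLX}.

The purpose of this note is to replace that core by a dimension count. We
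attach a basis to each \emph{ordering} of a finite box of exponents, and show
that the leading exponents of this basis have a large sum in all $q$
coordinates simultaneously. The estimate for any weight vector inducing the
ordering then follows by taking a dot product, so concavity is not needed. A
finite set has finitely many orderings, so nothing has to be rounded. The
result is the following.

\begin{theorem}\label{local}
Suppose that $Y_1,\dots,Y_q$ weakly intersect properly. Let $N$ and $M$ be
positive integers, and put
\begin{equation}\label{sigma}
 V=H^0(X,\sL^N)\;,\qquad
 \sigma_i=\sum_{m=1}^M h^0(X,\sL^N\otimes\sI_i^m)\;.
\end{equation}
For each place $v$ of $k$ there are finitely many bases $\sB$ of $V$ such that
\begin{equation}\label{local-ineq}
 \sum_{i=1}^q\sigma_i\lambda_{Y_i,v}(x)
 \le\max_{\sB}\sum_{s\in\sB}\lambda_{s,v}(x)+O(1)
\end{equation}
for all $x\in X(k_v)$ outside $\bigcup Y_i$.
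\end{theorem}

This takes the place of \cite[Lemma~6.9]{V23} and of the Claim in
\cite[\S4]{RW}, without the rounding factor that occurs there.

\begin{remark}
Several ingredients are old. Filtering sections by an ordering of monomials
goes back, in this subject, to Corvaja and Zannier \cite{CZ}; weighted
monomials are used by Evertse and Ferretti \cite{EF}. Computing the dimension
of a subspace by counting its leading exponents is familiar from Gr\"obner
bases and Okounkov bodies; see \cite[\S1]{LM}. Lemma~\ref{expansion} is a form
of the classical fact that a regular sequence behaves like a set of
indeterminates \cite{H}. Lemma~\ref{key} is a special case of the ``Autissier
property'' of \cite{V23}, which originates in \cite[Lemme~3.3]{A}. Both lemmas
are proved here directly. The further results of \cite{V23}, on comparing beta
constants and evaluating them as limits, are neither used nor reproved.
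\end{remark}

Section~\ref{s1} fixes notation and states the theorems of Schmidt and Cartan.
Section~\ref{s2} proves the one inclusion of ideals that is needed, and
Section~\ref{s3} contains the dimension count. Theorems~\ref{local}
and~\ref{main} are proved in Sections~\ref{s4} and~\ref{s5}, respectively.

\section{Notation and Standard Facts}\label{s1}

Varieties are integral, separated, and of finite type, and $0\in\mathbb N$.
Absolute values $|\cdot|_v$ on a number field are normalized to satisfy the
product formula. If $k=\mathbb C$, the only ``place'' $v$ is the usual absolute
value, and $k_v=\mathbb C$. In all cases $X(k_v)$ is compact, because $X$ is
complete.

For Weil functions, heights, and characteristic functions we refer to
\cite{S} and \cite{V11}. If the ideal of a closed subscheme $Y$ is generated by
$g_1,\dots,g_l$ on a Zariski-open set $U$, then a Weil function for $Y$
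satisfies
\[
 \lambda_{Y,v}=-\log\max_j|g_j|_v+(\text{a locally bounded function})
 \qquad\text{on }U(k_v)\;.
\]
In particular it is bounded below on $X(k_v)$. For a nonzero section $s$ of a
line sheaf, $\lambda_{s,v}$ denotes a Weil function for the divisor $(s)$. The
proximity functions are
\[
 m_S(Y,x)=\sum_{v\in S}\lambda_{Y,v}(x)\;,\qquad
 m_f(Y,r)=\int_0^{2\pi}\lambda_{Y,v}(f(re^{i\theta}))\,\frac{d\theta}{2\pi}\;.
\]

Since $\sL$ is big, the rational map defined by $H^0(X,\sL^N)$ is generically
finite for arbitrarily large $N$. The beta constants are finite, because there
is a constant $c$ with $h^0(X,\sL^N\otimes\sI_i^m)=0$ for $m>cN$. (Compare
degrees on a projective birational model on which $Y_i$ becomes a nonzero
effective Cartier divisor.)

The only deep result that we use is the one on which the earlier proofs also
rest.

\begin{theorem}[Schmidt, Schlickewei; Cartan, Vojta]\label{SC}
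Let $n\ge2$, let $\delta>0$, and let a finite set of nonzero linear forms in
$n$ variables over $k$ be given. For
$y=[y_1:\dots:y_n]\in\mathbb P^{n-1}(k_v)$ put
\[
 \Lambda_v(y)=\max_{G}\sum_{\ell\in G}\log\frac{\max_j|y_j|_v}{|\ell(y)|_v}\;,
\]
where $G$ runs over the linearly independent subsets of the given set.
\begin{enumerate}
\item[(a)] If $k$ is a number field and $S$ is a finite set of places, then
there is a finite union $Z_0$ of hyperplanes such that
\[
 \sum_{v\in S}\Lambda_v(y)\le(1+\delta)n\,h(y)+O(1)
 \qquad\text{for all }y\in\mathbb P^{n-1}(k)\setminus Z_0\;.
\]
\item[(b)] If $k=\mathbb C$, then there is a finite union $Z_0$ of hyperplanes
such that
\[
 \int_0^{2\pi}\Lambda_v(g(re^{i\theta}))\,\frac{d\theta}{2\pi}
 \le_{\exc}(1+\delta)n\,T_g(r)+O(1)
\]
for every nonconstant holomorphic $g\colon\mathbb C\to\mathbb P^{n-1}$ with
$g(\mathbb C)\not\subseteq Z_0$.
\end{enumerate}
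\end{theorem}

See \cite[\S2]{RV} for both parts. For the exceptional set in (b), see
Remark~2.8 there and \cite{V97}. The set $S$ need not contain the archimedean
places, since $\Lambda_v\ge0$.

\section{A Property of Monomial Ideals}\label{s2}

Given elements $\phi_1,\dots,\phi_r$ of a $k$-algebra $R$, we make $R$ an
algebra over $k[T]=k[T_1,\dots,T_r]$ by $T_j\mapsto\phi_j$. We use multi-index
notation for monomials and for products of ideals; thus
$I^{\vb}=I_1^{b_1}\dotsm I_q^{b_q}$.

\begin{lemma}\label{expansion}
Let $\phi_1,\dots,\phi_r$ be a regular sequence in a complete noetherian local
$k$-algebra $R$, and choose a $k$-subspace $W$ with
$R=W\oplus(\phi_1,\dots,\phi_r)$. Then each $s\in R$ has a unique expansion
\[
 s=\sum_{\va\in\mathbb N^r}w_{\va}\phi^{\va}\;,\qquad w_{\va}\in W\;.
\]
If $\fa\subseteq k[T]$ is a monomial ideal, then $s\in\fa R$ if and only if
$T^{\va}\in\fa$ for all $\va$ with $w_{\va}\ne0$.
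\end{lemma}

\begin{proof}
All such series converge, since the $\phi_j$ lie in the maximal ideal.
Existence follows by iterating $R=W+\sum\phi_jR$.

Uniqueness is proved by induction on $r$, the case $r=0$ being trivial. Suppose
that a series with some nonzero coefficient has sum $0$. As $\phi_1$ is not a
zero divisor, we may cancel a power of $\phi_1$ and assume that $w_{\va}\ne0$
for some $\va$ with $a_1=0$. Now reduce modulo $\phi_1$. The space $W$ maps
isomorphically onto a complement of $(\phi_2,\dots,\phi_r)$ in $R/\phi_1R$, so
we contradict the inductive hypothesis.

If $s\in\fa R$, write $s$ as a finite sum of terms $g\phi^{\va}$ with $g\in R$
and $T^{\va}\in\fa$, and expand each $g$. This gives the expansion of $s$, and
only monomials of $\fa$ occur in it. The converse holds because ideals of $R$
are closed.
\end{proof}

For the rest of this section and the next, $A$ is a noetherian local
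$k$-algebra and $I_1,\dots,I_q$ are ideals of $A$. We assume that
\begin{itemize}
\item[$(*)$] either at most one of the $I_i$ differs from $A$, or those that
differ from $A$ intersect properly.
\end{itemize}
We also fix a positive integer $M$ and let $\Gamma=\{0,1,\dots,M\}^q$.

\begin{definition}
A total ordering $\preceq$ of $\Gamma$ is \textbf{admissible} if
$\vb\preceq\vc$ whenever $b_i\le c_i$ for all $i$. Given such an ordering, put
\[
 J_{\vb}=\sum_{\vc\succeq\vb}I^{\vc}\;,\qquad
 J_{\vb}^+=\sum_{\vc\succ\vb}I^{\vc}\qquad(\vb\in\Gamma)\;.
\]
\end{definition}

These ideals form a finite descending chain from $A$ to $0$. Indeed,
$J_{\mathbf 0}=A$; the ideal $J_{\vb}^+$ equals $J_{\vc}$ when $\vc$ is the
successor of $\vb$; and $J_{\vb}^+=0$ when $\vb$ is the last element.

\begin{lemma}\label{key}
If $\vb\in\Gamma$ and $b_i<m\le M$, then
$I_i^m\cap J_{\vb}\subseteq J_{\vb}^+$.
\end{lemma}

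\begin{proof}
For $\vc\succeq\vb$, let $\vc'\in\Gamma$ be obtained from $\vc$ by replacing
$c_i$ with $\max\{c_i,m\}$. Then $\vc'\succeq\vc\succeq\vb$ and $c_i'>b_i$, so
\begin{equation}\label{raise}
 \vc'\succ\vb\;.
\end{equation}
If $I_i=A$, then $I^{\vc}=I^{\vc'}$ for all $\vc\succeq\vb$, so
$J_{\vb}\subseteq J_{\vb}^+$. If $I_j=A$ for all $j\ne i$, then
$I_i^m=I^{\vb'}\subseteq J_{\vb}^+$. This settles the first case of $(*)$.

In the second case there are a regular sequence $\phi_1,\dots,\phi_r$ in $A$
and a partition of the variables $T_1,\dots,T_r$ into $q$ blocks such that
$I_j=\fa_jA$, where $\fa_j\subseteq k[T]$ is generated by monomials in the
$j$th block. (If $I_j=A$, the block is empty and $\fa_j=(1)$.) The completion
$R$ of $A$ is faithfully flat over $A$. Hence the sequence stays regular in
$R$, and $JR\cap A=J$ for every ideal $J$ of $A$ \cite[\S\S7--8]{M}.

Let $s\in I_i^m\cap J_{\vb}$, and let $T^{\va}$ occur in its expansion in $R$.
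By Lemma~\ref{expansion}, $T^{\va}$ lies in $\fa_i^m$ and in
$\sum_{\vc\succeq\vb}\fa^{\vc}$. Being a monomial, it lies in $\fa^{\vc}$ for a
single $\vc\succeq\vb$. Factor $T^{\va}$ according to the blocks. The $j$th
factor lies in $\fa_j^{c_j}$ for all $j$, and the $i$th also lies in $\fa_i^m$.
Therefore $T^{\va}\in\fa^{\vc'}$. By \eqref{raise} and Lemma~\ref{expansion} we
conclude that $s\in J_{\vb}^+R\cap A=J_{\vb}^+$.
\end{proof}

\section{Flags and Leading Exponents}\label{s3}

The following count is the heart of the proof.

\begin{proposition}\label{count}
Let $V$ be a finite-dimensional $k$-subspace of $A$. For each admissible
ordering of $\Gamma$ there are a basis $\sB$ of $V$ and exponents
$\vb(s)\in\Gamma$, $s\in\sB$, such that $s\in J_{\vb(s)}$ for all $s\in\sB$ and
\begin{equation}\label{count-ineq}
 \sum_{s\in\sB}b_i(s)\ge\sum_{m=1}^M\dim(V\cap I_i^m)
 \qquad\text{for all }i=1,\dots,q\;.
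\end{equation}
\end{proposition}

\begin{proof}
For a subspace $E\subseteq V$ write
$E_{\vb}=(E\cap J_{\vb})/(E\cap J_{\vb}^+)$. Then $E_{\vb}$ injects into
$V_{\vb}$, and $\dim E=\sum_{\vb}\dim E_{\vb}$.

For each $\vb$, lift a basis of $V_{\vb}$ to $V\cap J_{\vb}$, and give each
lift $s$ the \textbf{leading exponent} $\vb(s)=\vb$. Together the lifts form a
basis $\sB$ of $V$.

Let $1\le m\le M$ and $E=V\cap I_i^m$. Lemma~\ref{key} says that $E_{\vb}=0$
when $b_i<m$. Hence
\[
 \dim(V\cap I_i^m)=\sum_{\vb:\,b_i\ge m}\dim E_{\vb}
 \le\sum_{\vb:\,b_i\ge m}\dim V_{\vb}
 =\#\{s\in\sB:b_i(s)\ge m\}\;.
\]
Summing over $m$ gives \eqref{count-ineq}.
\end{proof}

\begin{example}
The product of the basis elements need not vanish to the orders in
\eqref{count-ineq}. In the local ring of $\mathbb A^3$ at the origin, take the
ideals $(x)$, $(y)$, $(z)$, take $M=1$, and let $V$ be the plane spanned by
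$x(y-z)$, $y(z-x)$, and $z(x-y)$. The right-hand side of \eqref{count-ineq} is
$1$ for each $i$, yet no basis of $V$ has product divisible by $xyz$. For an
ordering with $xy\prec xz\prec yz$, however, the basis $xy-xz$, $xz-yz$ has
leading exponents $(1,1,0)$ and $(1,0,1)$, with sum $(2,1,1)$. Its product is
$O(|xyz|)$ in the region $1\ge|x|\ge|y|\ge|z|$. Other orderings serve the other
regions.
\end{example}

\section{An Inequality of Weil Functions}\label{s4}

\begin{proof}[Proof of Theorem~\ref{local}]
After adding constants we may assume that $\lambda_{Y_i,v}\ge0$ for all $i$.
For $x\in X(k_v)$ outside $\bigcup Y_i$, write
\[
 \vt(x)=(\lambda_{Y_1,v}(x),\dots,\lambda_{Y_q,v}(x))\in\mathbb R_{\ge0}^q\;.
\]
Since $X(k_v)$ is compact, it is enough to find finitely many bases for which
\eqref{local-ineq} holds near a given point $x_0\in X(k_v)$.

Let $P$ be a closed point in the Zariski closure of the image of $x_0$ in $X$,
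and put $A=\mathscr O_{X,P}$ and $I_i=(\sI_i)_P$. These ideals satisfy $(*)$ by
Definition~\ref{proper}. Every Zariski neighborhood of $P$ contains $x_0$, so
each element of $A$ defines a continuous function near $x_0$. As $X$ is
integral, a trivialization of $\sL^N$ near $P$ embeds $V$ in $A$. It carries
$H^0(X,\sL^N\otimes\sI_i^m)$ into $V\cap I_i^m$. Thus for each admissible
ordering of $\Gamma$, Proposition~\ref{count} supplies a basis $\sB$ of $V$
with
\[
 s\in J_{\vb(s)}\quad(s\in\sB)\qquad\text{and}\qquad
 \sum_{s\in\sB}b_i(s)\ge\sigma_i\quad(1\le i\le q)\;.
\]
We use these bases, one for each ordering.

By the local description of Weil functions, each $g\in I_i$ satisfies
$|g(x)|_v\ll e^{-\lambda_{Y_i,v}(x)}$ near $x_0$. Hence each $g\in I^{\vc}$
satisfies $|g(x)|_v\ll e^{-\vc\cdot\vt(x)}$ near $x_0$. An element $s\in\sB$ is
a sum of elements of the ideals $I^{\vc}$ with $\vc\succeq\vb(s)$, so
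\[
 \lambda_{s,v}(x)\ge\min_{\vc\succeq\vb(s)}\vc\cdot\vt(x)-O(1)
\]
near $x_0$. Only finitely many orderings and sections are involved, so one
neighborhood $\Omega$ of $x_0$ and one constant serve for all of them.

Now let $x\in\Omega$ lie outside $\bigcup Y_i$. Order the elements
$\vc\in\Gamma$ by increasing value of $\vc\cdot\vt(x)$, breaking ties
lexicographically. This ordering is admissible because $\vt(x)$ has nonnegative
entries. For its basis $\sB$, the minimum above is attained at $\vc=\vb(s)$.
Therefore
\[
 \sum_{s\in\sB}\lambda_{s,v}(x)
 \ge\Bigl(\sum_{s\in\sB}\vb(s)\Bigr)\cdot\vt(x)-O(1)
 \ge\sum_{i=1}^q\sigma_i\lambda_{Y_i,v}(x)-O(1)\;.\qedhere
\]
\end{proof}

\section{Conclusion of the Proof}\label{s5}

What remains is the usual application of Theorem~\ref{SC} to a linear system,
as in \cite[\S2]{RV}. We give the details, in order to account for base points,
the constant $C$, and the exceptional set in the analytic case.

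\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\delta>0$ with $(1+\delta)^2<1+\epsilon$. By Definition~\ref{beta} and
the bigness of $\sL$, we can choose $N$, and then $M$, so that
$V=H^0(X,\sL^N)$ defines a generically finite rational map and
\begin{equation}\tag{5.1}\label{choice}
 \beta(\sL,Y_i)\le(1+\delta)\frac{\sigma_i}{nN}\qquad(1\le i\le q)\;.
\end{equation}
Here $n=\dim V$ and $\sigma_i$ is as in \eqref{sigma}. Since $X$ has a nonempty
proper closed subscheme, $\dim X>0$, and so $n\ge2$. Let $e_1,\dots,e_n$ be a
basis of $V$, and let $\Phi=[e_1:\dots:e_n]$ be the rational map.

Choose metrics $\|\cdot\|_v$ on $\sL^N$ that define its height or
characteristic function. We may take $\lambda_{s,v}=-\log\|s\|_v$. The
functions
\[
 \rho_v=-\log\max_j\|e_j\|_v
\]
are bounded below, and over a number field they are nonnegative for all but
finitely many $v$. Write each $s\in V$ as $\ell_s(e_1,\dots,e_n)$, with
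$\ell_s$ a linear form. If $s(x)\ne0$ and $y=\Phi(x)$, then
\begin{equation}\tag{5.2}\label{base}
 \lambda_{s,v}(x)=\log\frac{\max_j|y_j|_v}{|\ell_s(y)|_v}+\rho_v(x)\;.
\end{equation}

Take the bases given by Theorem~\ref{local} for all $v\in S$, or for the single
place of $\mathbb C$. Apply Theorem~\ref{SC} to the forms $\ell_s$, for $s$ in
these bases, and obtain $Z_0$. Choose a nonempty Zariski-open $U\subseteq X$
such that $U$ misses all $Y_i$, neither $e_1$ nor any of these sections
vanishes anywhere on $U$, the morphism $\Phi|_U$ has finite fibers, and
$\Phi(U)$ misses $Z_0$. The last condition can be met because the $e_j$ are
linearly independent. Put $Z=X\setminus U$. By Theorem~\ref{local} and
\eqref{base},
\begin{equation}\tag{5.3}\label{pointwise}
 \sum_{i=1}^q\sigma_i\lambda_{Y_i,v}(x)\le\Lambda_v(\Phi(x))+n\rho_v(x)+O(1)
 \qquad(x\in U(k_v))
\end{equation}
for the places $v$ in question.

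\smallskip
(a) Let $x\in U(k)$. Sum \eqref{base}, with $s=e_1$, over all places. The
product formula gives $Nh_{\sL}(x)=h(\Phi(x))+\sum_v\rho_v(x)+O(1)$, and hence
\begin{equation}\tag{5.4}\label{fmt-a}
 h(\Phi(x))+\sum_{v\in S}\rho_v(x)\le Nh_{\sL}(x)+O(1)\;.
\end{equation}
Next sum \eqref{pointwise} over $v\in S$. By Theorem~\ref{SC}(a), the lower
bound on $\rho_v$, and \eqref{fmt-a},
\begin{align*}
 \sum_{i=1}^q\sigma_i\,m_S(Y_i,x)
 &\le(1+\delta)n\Bigl(h(\Phi(x))+\sum_{v\in S}\rho_v(x)\Bigr)+O(1)\\
 &\le(1+\delta)nN\,h_{\sL}(x)+O(1)\;.
\end{align*}
Proximity functions are bounded below, so \eqref{choice} yields
\[
 \sum_{i=1}^q\beta(\sL,Y_i)\,m_S(Y_i,x)\le(1+\delta)^2h_{\sL}(x)+O(1)\;.
\]
As $(1+\delta)^2<1+\epsilon$, the height $h_{\sL}$ is bounded above on the set
of $x\in U(k)$ that violate \eqref{main-a}. By \eqref{fmt-a}, so is
$h\circ\Phi$. That set is therefore finite, by Northcott's theorem and the
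finiteness of the fibers of $\Phi|_U$. Adding it to $Z$ proves (a).

\smallskip
(b) Let $f$ be a holomorphic curve with $f(\mathbb C)\not\subseteq Z$. Then
$f^{-1}(Z)$ is discrete, and $\Phi\circ f$ extends to a holomorphic map
$g\colon\mathbb C\to\mathbb P^{n-1}$ with $g(\mathbb C)\not\subseteq Z_0$. This
map is nonconstant, because $\Phi|_U$ has finite fibers. Let $\bar\rho(r)$ be
the mean of $\rho_v\circ f$ on the circle of radius $r$; it is bounded below.

Let $H$ be the hyperplane $y_1=0$. By \eqref{base} we have
$m_f((e_1),r)=m_g(H,r)+\bar\rho(r)+O(1)$. Also $g^*H\le f^*(e_1)$ as divisors
on $\mathbb C$, since $g$ is obtained by removing the common zeros of the
$f^*e_j$. The First Main Theorem now gives
\begin{equation}\tag{5.5}\label{fmt-b}
 T_g(r)+\bar\rho(r)\le N\,T_{f,\sL}(r)+O(1)\qquad(r\ge1)\;.
\end{equation}
Integrate \eqref{pointwise} along $f$ over the circle of radius $r$. By
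Theorem~\ref{SC}(b) and \eqref{fmt-b},
\begin{align*}
 \sum_{i=1}^q\sigma_i\,m_f(Y_i,r)
 &\le_{\exc}(1+\delta)n\bigl(T_g(r)+\bar\rho(r)\bigr)+O(1)\\
 &\le(1+\delta)nN\,T_{f,\sL}(r)+O(1)\;.
\end{align*}
By \eqref{choice}, it follows that
\[
 \sum_{i=1}^q\beta(\sL,Y_i)\,m_f(Y_i,r)
 \le_{\exc}(1+\delta)^2\,T_{f,\sL}(r)+O(1)\;.
\]
Since $g$ is nonconstant, $T_g(r)\to\infty$, and so $T_{f,\sL}(r)\to\infty$ by
\eqref{fmt-b}. The right-hand side is thus at most $(1+\epsilon)T_{f,\sL}(r)$
for all large $r$. This proves (b).
\end{proof}

\setcounter{theorem}{5}
\begin{remark}
The hypothesis on the $Y_i$ was used only through Lemma~\ref{key}. Vojta also
proves the inequalities assuming only the Autissier property
\cite[Thm.~0.11]{V23}. This asks that, at each point, and for the ideals of
those $Y_j$ that pass through it, the map
$\Sigma\mapsto\sum_{\vc\in\Sigma}I^{\vc}$ preserve intersections of pairs of
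nonempty upward-closed sets of exponents. Our proof covers that version too.
In Lemma~\ref{key} we may assume that $I_i\ne A$. Discard the coordinates $j$
with $I_j=A$, and apply the property to the upward-closed set generated by the
$\vc\succeq\vb$ and to the set $\{c_i\ge m\}$. Their intersection is generated
by the $\vc'$, so
$I_i^m\cap J_{\vb}=\sum_{\vc\succeq\vb}I^{\vc'}\subseteq J_{\vb}^+$.
\end{remark}

\end{document}
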